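\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\Op{\operatorname{Op}}
\newcommand\ep{\epsilon}
\newcommand\pa{\partial}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\Hb{H_{\mathrm b}}
\newcommand\Hres{H_{\mathrm{sc,b,res}}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Resolvent near zero energy, an elementary approach]{Resolvent near zero energy on asymptotically conic spaces, an elementary approach}
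\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's uniform low energy estimate for the conjugated resolvent on Riemannian scattering spaces, for the full range of real orders and weights. In the norms of that estimate the operator is, near infinity, a small perturbation of its model on the exact cone. There one explicit Fourier multiplier replaces the second microlocal analysis.
\end{abstract}

\maketitle

\section{Introduction and outline}
We give an elementary proof of Vasy's theorem \cite{V} on the resolvent, near zero energy, of a Riemannian scattering space $(X,g)$ of dimension $n\geq3$. As in \cite{Melrose}, $X$ is a compact manifold with boundary $Y$ and boundary defining function $x$. Near $Y$ the metric differs from a conic one, $g_0=x^{-4}dx^2+x^{-2}g_Y$, by a symbol of order $-1$. The theorem concerns the conjugated family
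$$
\hat P(\sigma)=e^{-i\sigma/x}P(\sigma)e^{i\sigma/x},\qquad P(\sigma)=\Delta_g-\sigma^2,
$$
for which the radiation condition becomes regularity under $xD_x$ and vector fields on $Y$. It underlies, for instance, Hintz's sharp version of Price's law \cite{HPrice}.

Low energy expansions in Euclidean space are due to Jensen and Kato \cite{JK}. On asymptotically conic spaces, Guillarmou and Hassell \cite{GH} constructed the resolvent kernel, and weighted $L^2$ bounds were proved by Rodnianski and Tao \cite{RT} with multipliers and by Bouclet and Royer \cite{BR} with Mourre theory. The estimate of \cite{V} also records regularity of any order at infinity. Its proof uses resolved pseudodifferential algebras, regularized commutator estimates in them (with an additional argument for complex $\sigma$), and the limiting absorption principle of the companion paper \cite{VLAP}, extended to cones with a tip. The later treatments known to us follow this route, as in \cite{HWaves}, or quote its result on the cone, as in \cite[Appendix~B]{Sussman}. We use none of these ingredients.

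The spaces $\Hres^{s,r,l}$ below are those of \cite{V}. Their norms depend on $\sigma$ and are described in Section~\ref{sec:spaces}. For $s=r-l$ they are the b-Sobolev spaces $\Hb^{s,l}$, taken relative to the metric density.

\begin{thm}[Vasy {\cite[Theorem~1.1]{V}}]\label{thm:main}
Assume that $P(0)$ is injective on $\Hb^{\infty,l'}$ for some $l'$ with $|l'+1|<\frac{n-2}2$. Let $s\in\RR$, and consider either of the cases
$$
(+)\quad l<-\tfrac12<r,\ \ \im\sigma\geq0;\qquad\qquad
(-)\quad r<-\tfrac12<l,\ \ \im\sigma\leq0.
$$
Then there is $\sigma_0>0$ such that for $0<|\sigma|\leq\sigma_0$ the map
$$
\hat P(\sigma):\{u\in\Hres^{s,r,l}:\ \hat P(\sigma)u\in\Hres^{s-2,r+1,l+1}\}\to\Hres^{s-2,r+1,l+1}
$$
is invertible. If $|\alpha-l-1|<\frac{n-2}2$, then, with $C$ independent of $\sigma$,
\begin{equation}\label{eq:main}
\|(x+|\sigma|)^\alpha u\|_{\Hres^{s,r,l}}\leq C\|(x+|\sigma|)^{\alpha-1}\hat P(\sigma)u\|_{\Hres^{s-2,r+1,l+1}}.
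\end{equation}
On $C_c^\infty(X^\circ)$, the operator $e^{i\sigma/x}\hat P(\sigma)^{-1}e^{-i\sigma/x}$ is the $L^2$ inverse of $P(\sigma)$ for non-real $\sigma$, and the boundary value of that inverse for real $\sigma$. In case $(+)$ this is the $\pm i0$ resolvent for $\pm\sigma>0$.
\end{thm}

\begin{rem}
In \cite{V} the condition $\im\sigma\geq0$ is printed for both cases. In case $(-)$ the half plane, and with it the sign of $i0$, has to be reversed, as it is in \cite[Proposition~4.11]{V} and \cite[Theorem~1.1]{VLAP}. Indeed, on $\RR^3$ let $\sigma\in i(0,\infty)$ and let $f\geq0$ be a non-zero radial test function. The Yukawa kernel shows that a tempered solution of $\hat P(\sigma)u=f$ equals $cx$ near infinity, with $c>0$. This is not in $\Hres^{s,r,l}$ if $l>-1/2$.
\end{rem}

The proof rests on two observations. First, between the two norms in \eqref{eq:main}, the difference of $\hat P(\sigma)$ and its exact conic model has size $O(x+|\sigma|)$, second order terms included. So near infinity it can be absorbed, and only the model needs a non-elliptic estimate.

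Second, in the variable $t=-\log x$ the model is, up to powers of $x$,
$$
D_t^2+\Delta_Y+\tfrac{(n-2)^2}4+2\sigma e^{t/2}D_te^{t/2}.
$$
Exponentials commute with Fourier multipliers in $t$ up to an exact complex shift of the frequency. So a single pairing gives the estimate for large $t$, for all real orders, in both cases, and for real and complex $\sigma$ at once. What is left is elliptic theory and one ordinary differential equation.

Several ingredients are borrowed. Our multiplier is a version of Vasy's commutant, including the correction term of \cite[Lemma~4.4]{V}. The difference is that it is evaluated at all frequencies, so that it controls decay as well as regularity. The model operator, its scaling, and the removal of compact errors by contradiction are also taken from \cite{V}. Comparison with a cone by scaling, with compactness in the interior, appears earlier in \cite{BR}. At $\sigma=0$ we repeat the standard theory of cylindrical ends \cite{LM}. The facts we quote are basic properties of ordinary Sobolev spaces and elliptic operators, stability of the Fredholm index, and the asymptotics of Kummer's function. Pseudodifferential operators are mentioned only to identify our norms with those of \cite{V}.

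Section~\ref{sec:operator} compares the operator with its model and states the theorem for more general operators, as Theorem~\ref{thm:gen}. Section~\ref{sec:spaces} sets up the function spaces, and Section~\ref{sec:mult} contains the multiplier estimate. In Section~\ref{sec:normal} we invert the model and complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:var}, which is needed only for Theorem~\ref{thm:gen}, treats Coulomb type terms that depend on the angle.

\section{The operator}\label{sec:operator}
With $t=-\log x$, the interior $X^\circ$ has a cylindrical end, which we identify with the end $t\to+\infty$ of $Z=\RR_t\times Y$. Unless they carry the subscript $g$, the spaces $L^2$ and $H^k$ refer to a metric equal to $dt^2+g_Y$ on the end, and so do adjoints. Thus $\Hb^{k,l}=x^{l+n/2}H^k$. Inner products are linear in the first slot, $D=-i\pa$, and $\Delta_Y\geq0$.

Let $\cB^d$ be the class of differential operators of order at most $d$ whose coefficients in $(t,y)$ are bounded with all derivatives, uniformly in any parameters. Put
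$$
\rho=x+|\sigma|,\qquad h=\frac x\rho=\frac1{1+|\sigma|e^t},\qquad \cB_h^d=\sum_{i=0}^dh^i\cB^i.
$$
A \emph{weight} is a function $e^{at}h^{a'}$ with $a,a'\in\RR$; powers of $\rho$ are examples. Since $\pa_t\log h=h-1$, the class $\cB^d_h$ is preserved by adjoints and by conjugation by weights.

Following \cite[Section~2]{V}, we allow scalar operators
$$
P(\sigma)=P(0)+\sigma Q-\sigma^2(1-R),
$$
where $P(0)-\Delta_g$ and $Q$ have order at most one, $R$ is a function, and on the end
\begin{equation}\label{eq:class}
\begin{gathered}
P(0)-\Delta_g-\beta x^2\big(xD_x+i\tfrac{n-2}2\big)-\beta'x^2\in x^{2+\delta}\cB^1,\\
Q-\gamma x\in x^2\cB^1+x^{1+\delta}\cB^0,\qquad R\in x\cB^0.
\end{gathered}
\end{equation}
Here $0<\delta\leq1$, $\beta\in i\RR$, $\beta'\in\Cx$ and $\gamma\in C^\infty(Y)$. This covers the operators of \cite{V} whose effective normal operator has the form displayed there, with $\beta,\beta'$ constant as in its formula for the central weight interval. Set
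$$
b=\tfrac12\im\beta,\qquad \mu=\tfrac{(n-2)^2}4+\beta'-\tfrac{\beta^2}4,
$$
and define, on $X^\circ$ and on $Z$ respectively,
\begin{equation}\label{eq:LN}
\begin{aligned}
L_\sigma&=x^{-(n+2)/2-b}\hat P(\sigma)x^{(n-2)/2+b},\\
N_\sigma&=D_t^2+\Delta_Y+\mu+\sigma e^{t/2}(2D_t+\gamma)e^{t/2}.
\end{aligned}
\end{equation}
Both are elliptic, with real principal symbols independent of $\sigma$. For Theorem~\ref{thm:main} one may take $\beta=\beta'=\gamma=0$ and $\delta=1$ throughout.

\begin{prop}\label{prop:op}
We have $h^2N_\sigma\in\cB_h^2$. Uniformly for $|\sigma|\leq1$ we also have $h^2L_\sigma\in\cB_h^2$ and, on the end,
\begin{equation}\label{eq:small}
h(L_\sigma-N_\sigma)\in\rho^\delta\cB_h^2.
\end{equation}
\end{prop}

\begin{proof}
The first claim holds because $h|\sigma|e^t=1-h$, and the second follows from it and \eqref{eq:small}.

The conjugations defining $L_\sigma$ replace $xD_x+i\frac{n-2}2$ by $\tau=-D_t-\frac\beta2-\sigma e^t$. Since $x^{-2}\Delta_{g_0}=(xD_x+i\frac{n-2}2)^2+\frac{(n-2)^2}4+\Delta_Y$, the operator $\Delta_{g_0}-\sigma^2$ and the terms with $\beta,\beta',\gamma$ contribute
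$$
\tau^2+\tfrac{(n-2)^2}4+\Delta_Y+\beta\tau+\beta'+\sigma\gamma e^t-\sigma^2e^{2t}=N_\sigma.
$$
By \eqref{eq:class} and $\Delta_g-\Delta_{g_0}\in x^3\cB^2$, the other terms contribute
$$
xA_2+\sigma A_1+\sigma^2x^{-1}A_0+x^\delta B_1+\sigma x^{\delta-1}B_0,\qquad A_i,B_i\in\cB^i.
$$
Multiplied by $h$, this is
$$
\rho\Big(h^2A_2+\frac\sigma\rho hA_1+\frac{\sigma^2}{\rho^2}A_0\Big)+\rho^\delta h^\delta\Big(hB_1+\frac\sigma\rho B_0\Big),
$$
which lies in $\rho^\delta\cB^2_h$.
\end{proof}

We can now state the general result.

\begin{thm}\label{thm:gen}
Let $\re\mu>0$ and $\nu_\pm=-1+b\pm\re\sqrt\mu$. Assume that $P(0)$ is injective on $\Hb^{\infty,l'}$ for some $l'\in(\nu_-,\nu_+)$. Let case $(\pm)$ mean that $\pm\im\sigma\geq0$ and that, everywhere on $Y$,
$$
\pm\Big(r+\frac12-\frac{\im(\beta+\gamma)}2\Big)>0,\qquad
\pm\Big(l+\frac12-\frac{\im(\beta-\gamma)}2\Big)<0.
$$
Assume also one of the following.
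\begin{itemize}
\item[(A)] $\gamma$ is constant, and $\sqrt{\eta+\mu}+\frac12\pm\frac{i\gamma}2\notin\{0,-1,-2,\dots\}$ for every eigenvalue $\eta$ of $\Delta_Y$.
\item[(B)] $(\mu,\gamma)$ is real, or is sufficiently close in $\Cx\times C^\infty(Y)$ to a fixed real pair with $\mu>0$.
\end{itemize}
Then the conclusions of Theorem~\ref{thm:main} hold, with \eqref{eq:main} valid for $l-\alpha\in(\nu_-,\nu_+)$.
\end{thm}

Condition (A) always holds for $\gamma=0$, so this contains Theorem~\ref{thm:main}.

\begin{rem}
The corresponding statement \cite[Theorem~2.5]{V} has no condition like (A) or (B). Its proof, however, uses invertibility on the cone, which \cite[Proposition~5.4]{V} provides when the skew-adjoint part is small; this corresponds to (B). Some condition is necessary. If $g=g_0$ near $Y$ and
$$
P(\sigma)=\Delta_g-i\sigma(\Delta_gx^{-1})-\sigma^2|dx^{-1}|_g^2,
$$
then $\beta=\beta'=0$, $\gamma=i(n-1)$, and $\hat P(\sigma)1=0$ for all $\sigma$. Case $(+)$ requires $l<-n/2$, and for these $l$ we have $1\in\Hb^{\infty,l}$. Here (A) fails at $\eta=0$.
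\end{rem}

\section{Resolved Sobolev spaces}\label{sec:spaces}
Choose $\chi\in C_c^\infty((-1,1))$ such that the functions $\chi_j=\chi(t-j)$, $j\in\ZZ$, sum to $1$. Let $\tilde\chi_j=\chi_{j-1}+\chi_j+\chi_{j+1}$, $h_j=h|_{t=j}$ and $\Lambda=(1+D_t^2+\Delta_Y)^{1/2}$. For $k,m\in\RR$ define on $Z$
\begin{equation}\label{eq:norm}
|v|_{j,k,m}=\|\Lambda^k(1+h_j\Lambda)^mv\|_{L^2},\qquad
\|v\|_{k,m}^2=\sum_j|\chi_jv|_{j,k,m}^2.
\end{equation}
On $X^\circ$, where we always take $|\sigma|\leq1$, we fix a large $j_0$ and replace the terms with $j<j_0$ by the squared $H^{k+m}$ norm of $(1-\sum_{j\geq j_0}\chi_j)v$. Let $H^{k,m}$ be the space of distributions with $\|v\|_{k,m}<\infty$. We allow $\sigma=0$, for which $h=1$.

\begin{lemma}\label{lem:spaces}
Let $\omega$ be a weight. The following hold uniformly in $\sigma$.
\begin{enumerate}
\item $\|\omega v\|_{k,m}^2\asymp\sum\omega(j)^2|\chi_jv|^2_{j,k,m}$. If $v_j$ is supported in $|t-j|\leq2$, then $\|\omega\sum v_j\|^2_{k,m}\leq C\sum\omega(j)^2|v_j|^2_{j,k,m}$.
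\item If $A\in\cB_h^d$, then $\|\omega Av\|_{k,m-d}\leq C\|\omega v\|_{k,m}$, where $C$ is bounded by a multiple of finitely many sup norms of the coefficients and their derivatives.
\item $\|v\|_{k,0}\asymp\|v\|_{H^k}$. For $v$ supported in $h\geq c>0$, $\|v\|_{k,m}\asymp\|v\|_{H^{k+m}}$.
\item Test functions are dense in $H^{k,m}$, and its dual is $H^{-k,-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplier in \eqref{eq:norm} is comparable to the maximum of $\Lambda^k$ and $h_j^m\Lambda^{k+m}$ if $m\geq0$, and to their minimum if $m\leq0$. So $|\cdot|_{j,k,m}$ is uniformly equivalent to the norm of the intersection, respectively the sum, of $H^k$ and $h_j^{-m}H^{k+m}$. The ordinary Sobolev bounds for $A\in\cB^d$ therefore give
\begin{equation}\label{eq:local}
h_j^d|Av|_{j,k,m-d}\leq Ch_j^d|v|_{j,k+d,m-d}\leq C|v|_{j,k,m}.
\end{equation}
Also $1\leq h_j/h_{j+1}\leq e$, and $(\omega/\omega(j))^{\pm1}$ are bounded with all derivatives on $|t-j|\leq3$. Summing over $j$ gives (i) and (ii). Part (iii) is the usual localization of Sobolev norms.

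By (i), the partial sums of $\sum\chi_jv$ converge to $v$, and by (iii) they can be smoothed. The identity $\la v,f\ra=\sum\la\chi_jv,\tilde\chi_jf\ra$ shows that $H^{-k,-m}$ lies in the dual. Conversely, by Hahn--Banach any bounded functional is given by $\sum\bar\chi_jf_j$ with $\sum|f_j|^2_{j,-k,-m}<\infty$, and this lies in $H^{-k,-m}$ by (i).
\end{proof}

The norms of Theorem~\ref{thm:main} are, uniformly in $\sigma$,
\begin{equation}\label{eq:dict}
\|u\|_{\Hres^{s,r,l}}\asymp\|x^{-l-n/2}u\|_{k,m},\qquad k=r-l,\quad m=s-k.
\end{equation}
One may take this as their definition. In \cite[Section~3]{V} the norm is $\|Au\|_{L^2_g}+\|u\|_{\Hb^{-J,l}}$, with $J$ large and $A$ elliptic of orders $s,r,l,l$ at the faces of phase space defined by
$$
(1+h\la\zeta\ra)^{-1},\qquad h+\la\zeta\ra^{-1},\qquad h\la\zeta\ra(1+h\la\zeta\ra)^{-1},\qquad\rho,
$$
where $\zeta$ is dual to $(t,y)$. So one can take $A=x^{n/2}\Op(a)x^{-l-n/2}$, with $a=\la\zeta\ra^k(1+h\la\zeta\ra)^m$ and the usual properly supported quantization in $(t,y)$. Let $a_j$ be $a$ with $h$ replaced by $h_j$. By the description as an intersection or sum, $a_j(D)$ defines $|\cdot|_{j,k,m}$ in local coordinates. For bounded $|t-j|$, the symbols $(a/a_j)^{\pm1}$ are uniformly of order zero. Thus $L^2$ boundedness and the elliptic estimate for $\Op(a/a_j)$, summed over $j$, give \eqref{eq:dict}.

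Now put
$$
p=l-\alpha+1-b,\qquad q=l+\tfrac12-b,\qquad w=\rho^\alpha x^{-l-1+b}=e^{pt}h^{p-q-1/2},
$$
and define spaces $\cX$ and $\cY$, on either $X^\circ$ or $Z$, by
$$
\|v\|_{\cX}=\|wv\|_{k,m},\qquad\|f\|_{\cY}=\|whf\|_{k,m-2}.
$$
They depend on $\sigma$, and locally they are $H^s$ and $H^{s-2}$. With $u=x^{(n-2)/2+b}v$, the estimate \eqref{eq:main} becomes
\begin{equation}\label{eq:goal}
\|v\|_{\cX}\leq C\|L_\sigma v\|_{\cY}.
\end{equation}
The conditions on $\sigma$ and on the orders in case $(\pm)$ become
\begin{equation}\label{eq:adm}
\pm\im\sigma\geq0,\quad|p|<\re\sqrt\mu,\quad\pm(2q+\im\gamma)<0<\pm(2k+2q-\im\gamma).
\end{equation}
We assume these from now on.

The adjoints have the same structure. The operator $N_\sigma^*$ is $N_\sigma$ with $\sigma,\mu,\gamma$ replaced by their complex conjugates, and Proposition~\ref{prop:op} holds for $L_\sigma^*$ and $N_\sigma^*$. The pair $(\cY^*,\cX^*)$ is the pair $(\cX,\cY)$ with $(k,m,p,q)$ replaced by $(-k,2-m,-p,-q)$. These substitutions exchange the two cases of \eqref{eq:adm} and preserve (A) and (B). So \emph{each estimate below, being proved in both cases, also holds for the adjoint on the dual spaces}.

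The functional analysis we need is the following.

\begin{lemma}\label{lem:fa}
Let $\cL_\sigma$ be $L_\sigma$ or $N_\sigma$, with domain $\cD=\{v\in\cX:\cL_\sigma v\in\cY\}$ and target $\cY$.
\begin{enumerate}
\item Test functions are dense in $\cD$ for the graph norm. Hence estimates for them extend to $\cD$, and the annihilator of the range is the nullspace of $\cL_\sigma^*$ in $\cY^*$.
\item Let $\Sigma$ be compact and $\phi\in C_c^\infty$. Suppose that
\begin{equation}\label{eq:semi}
\|v\|_\cX\leq C\big(\|\cL_\sigma v\|_\cY+\|\phi v\|_{H^{s-1}}\big),\qquad v\in C_c^\infty,\ \sigma\in\Sigma.
\end{equation}
Then $\cL_\sigma$ has closed range and finite dimensional nullspace. If it is injective at $\sigma_*\in\Sigma$, the last term can be omitted for $\sigma\in\Sigma$ near $\sigma_*$.
\item Suppose that $\cL_\sigma$ is Fredholm of index zero for two choices of orders, with $\cX_1\subset\cX_2$ and $\cY_1\subset\cY_2$. If it is invertible for one choice, it is invertible for both.
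\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi_J=\psi(t/J)$, where $\psi\in C_c^\infty(\RR)$ equals $1$ near $0$. Since $h^2\cL_\sigma\in\cB_h^2$, we have $h[\cL_\sigma,\psi_J]\in J^{-1}\cB_h^1$. So the commutator tends to $0$ as a map $\cX\to\cY$. By Lemma~\ref{lem:spaces}, $\psi_J\to1$ strongly on $\cX$ and on $\cY$, and thus $\psi_Jv\to v$ in $\cD$. On a fixed compact set the graph norm is the $H^s$ norm, so we can then smooth.

(ii) The first statement holds because $\phi:\cD\to H^{s-1}$ is compact. If the second fails, there are $\sigma_i\to\sigma_*$ and $v_i$ with $\|v_i\|_\cX=1$ and $\|\cL_{\sigma_i}v_i\|_\cY\to0$, in the norms for $\sigma_i$. A subsequence converges weakly in $H^s_{\rm loc}$ to some $v$, and $\cL_{\sigma_*}v=0$. By Rellich's theorem and \eqref{eq:semi}, $\phi v\neq0$. Each term of \eqref{eq:norm} is lower semicontinuous along the sequence, so Fatou's lemma gives $\|v\|_\cX\leq1$ in the norm for $\sigma_*$. This contradicts injectivity.

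(iii) Injectivity passes to the smaller spaces. Surjectivity passes to the larger ones, since the range is closed and contains the test functions.
\end{proof}

\section{Multiplier estimates}\label{sec:mult}
In this section we estimate $N_\sigma$ for large $t$, uniformly for $\sigma$ in
$$
\Sigma_\pm=\{1\leq|\sigma|\leq e,\ \pm\im\sigma\geq0\}.
$$
The first lemma is the only non-elliptic estimate needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:mult}
There are $T,C>0$ such that for test functions $v$ supported in $t>T$,
$$
\|e^{(q+1/2)t}v\|_{H^k}\leq C\|e^{(q-1/2)t}N_\sigma v\|_{H^k}.
$$
\end{lemma}

\begin{proof}
Put $V=e^{(q+1/2)t}v$, $W=e^{-t/2}V$ and $f=\sigma^{-1}e^{(q-1/2)t}N_\sigma v$. Since $e^{qt}D_te^{-qt}=D_t+iq$, we have
\begin{equation}\label{eq:V}
f=\sigma^{-1}e^{-t/2}KW+(2D_t+2iq+\gamma)V,\qquad K=(D_t+iq)^2+\Delta_Y+\mu.
\end{equation}
Let $\xi\in\RR$ and $\eta\geq0$ be the spectral variables of $D_t$ and $\Delta_Y$. For $M\geq1$ let $\Lambda_M$ and $A$ be the multipliers with symbols
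$$
\lambda=(M^2+\xi^2+\eta)^{1/2},\qquad a(\xi,\eta)=\lambda^{2k}-i(k+2q)\xi\lambda^{2k-2}.
$$
We compute $\pm\im\la Af,V\ra$.

We start with the second term of \eqref{eq:V}. We have
$$
\im\big(a\cdot(2\xi+2iq)\big)=\lambda^{2k}\big((1-\theta)2q-\theta(2k+2q)\big),\qquad\theta=\xi^2/\lambda^2\in[0,1].
$$
Also, with $C$ independent of $M$,
\begin{equation}\label{eq:gamma}
\pm\im\la A\gamma V,V\ra\leq\Big(\max_Y(\pm\im\gamma)+\frac CM\Big)\|\Lambda_M^kV\|^2.
\end{equation}
For constant $\gamma$ this follows from $|\xi|/\lambda^2\leq1/M$; for other $\gamma$ see Section~\ref{sec:var}. By \eqref{eq:adm}, both $\pm(2q+\im\gamma)$ and $\pm(-2k-2q+\im\gamma)$ are negative on $Y$. We can therefore fix $M$ and $\ep>0$ such that
$$
\pm\im\la A(2D_t+2iq+\gamma)V,V\ra\leq-\ep\|V\|_{H^k}^2.
$$

For the first term, note that $a$ is holomorphic and polynomially bounded in $|\im\xi|\leq1/2$. Shifting the contour in the Fourier integral of the test function $KW$ gives
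$$
\la Ae^{-t/2}KW,V\ra=\la a(D_t+\tfrac i2,\Delta_Y)KW,W\ra.
$$
The shift replaces $\lambda^2$ by $\lambda^2+i\xi-\frac14$. By Taylor's formula, uniformly in $\xi$ and $\eta$,
\begin{align*}
a(\xi+\tfrac i2,\eta)&=\lambda^{2k-2}\big(\lambda^2-2iq\xi+O(1)\big),\\
(\xi+iq)^2+\eta+\mu&=\lambda^2+2iq\xi+O(1).
\end{align*}
The product of these is $\lambda^{2k+2}+O(\lambda^{2k})$. So the first term contributes
$$
\pm\im(\sigma^{-1})\|\Lambda_M^{k+1}W\|^2+O(\|W\|_{H^k}^2),
$$
and $\pm\im(\sigma^{-1})\leq0$.

Adding the two contributions, we obtain
$$
\ep\|V\|^2_{H^k}\leq C\|f\|_{H^k}\|V\|_{H^k}+C\|W\|^2_{H^k}.
$$
The support condition gives $\|W\|_{H^k}\leq Ce^{-T/2}\|V\|_{H^k}$, so the last term is absorbed for large $T$.
\end{proof}

We pass to arbitrary $m$ with a parametrix obtained by freezing $h$.

\begin{lemma}\label{lem:par}
There is an operator $G$ on distributions on $Z$, which preserves smoothness and enlarges supports by at most $3$ in $t$, with the following property. If $E=1-GN_\sigma$ and $E'=1-N_\sigma G$, then for all $k,m$ and all weights $\omega$,
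$$
\|\omega Gf\|_{k,m}\leq C\|\omega h^2f\|_{k,m-2},\qquad
\|\omega Ev\|_{k,m+1}+\|\omega E'v\|_{k,m+1}\leq C\|\omega v\|_{k,m}.
$$
\end{lemma}

\begin{proof}
Let $F_j=\Lambda^2+h_j^{-2}$, so that $|F_j^{-1}f|_{j,k,m}\asymp h_j^2|f|_{j,k,m-2}$. Put $G=\sum\tilde\chi_jF_j^{-1}\chi_j$. Then
$$
E=\sum\tilde\chi_jF_j^{-1}(F_j\chi_j-\chi_jN_\sigma),\qquad
E'=\sum(\tilde\chi_jF_j-N_\sigma\tilde\chi_j)F_j^{-1}\chi_j.
$$
The operators in parentheses are supported in $|t-j|\leq2$, where $|\sigma|e^t\leq Ch_j^{-1}$, and their second order terms cancel. So they lie in $h_j^{-2}(\cB^0+h_j\cB^1)$. Now apply \eqref{eq:local} and Lemma~\ref{lem:spaces}(i).
\end{proof}

\begin{prop}\label{prop:far}
For $T$ large, $\|v\|_\cX\leq C\|N_\sigma v\|_\cY$ for all $\sigma\in\Sigma_\pm$ and all test functions $v$ supported in $t>T$.
\end{prop}

\begin{proof}
On $t>0$, all real powers of $he^t$ are bounded with their derivatives. So Lemma~\ref{lem:mult} says that $\|wv\|_{k,0}\leq C\|whN_\sigma v\|_{k,0}$. Take an integer $J\geq|m|+2$, and increase $T$ by $3J$ so that this applies to $E^Jv$. Since $N_\sigma E=E'N_\sigma$,
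$$
\|wE^{2J}v\|_{k,m}\leq C\|wE^Jv\|_{k,0}\leq C\|wh(E')^JN_\sigma v\|_{k,0}\leq C\|whN_\sigma v\|_{k,m-2}.
$$
The remainder $v-E^{2J}v=\sum_{i=0}^{2J-1}E^iGN_\sigma v$ obeys the same bound by Lemma~\ref{lem:par}.
\end{proof}

\section{Normal operator}\label{sec:normal}
The theorems follow from a global estimate for the model.

\begin{prop}\label{prop:cone}
Assume \eqref{eq:adm}, and (A) or (B). Then
$$
\|v\|_\cX\leq C\|N_\sigma v\|_\cY,\qquad v\in C_c^\infty(Z),
$$
uniformly for $\pm\im\sigma\geq0$. At $\sigma=0$ only the condition $|p|<\re\sqrt\mu$ is needed.
\end{prop}

Its proof comes at the end of the section. We first transfer the estimate to $X$.

\begin{prop}\label{prop:semi}
For small $\ep>0$, the operator $L_\sigma$ satisfies \eqref{eq:semi} with $\Sigma=\{|\sigma|\leq\ep,\ \pm\im\sigma\geq0\}$.
\end{prop}

\begin{proof}
If $\sigma\in\Sigma$ and $v$ is supported in $x<\ep$, then \eqref{eq:small} and Lemma~\ref{lem:spaces}(ii) give
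$$
\|(L_\sigma-N_\sigma)v\|_\cY\leq C\|\rho^\delta v\|_\cX\leq C\ep^\delta\|v\|_\cX.
$$
For small $\ep$, Proposition~\ref{prop:cone} therefore gives \eqref{eq:goal} for such $v$. For general $v$, take $\psi$ supported in $x<\ep$ and equal to $1$ near $Y$. Apply \eqref{eq:goal} to $\psi v$ and the interior elliptic estimate to $(1-\psi)v$. The commutator $[L_\sigma,\psi]$ has order one and compact support, so it contributes only to the last term of \eqref{eq:semi}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:gen}]
We first show that $L_0:e^{-pt}H^s\to e^{-pt}H^{s-2}$ is invertible for all $s$ and all $|p|<\re\sqrt\mu$. It is Fredholm, by Proposition~\ref{prop:semi} at $\sigma=0$ for $L_0$ and for $L_0^*$. Its index is independent of $s$ by elliptic regularity, and of $p$ since $e^{pt}L_0e^{-pt}$ is continuous in $p$. The operators on the segment from $L_0$ to $L_0^*$ have the same principal symbol and the same $\re\mu$, so the same argument shows that they are Fredholm $H^1\to H^{-1}$. Thus the index equals its own negative and is zero. By hypothesis and elliptic regularity, $L_0$ is injective for $p=l'+1-b$. Lemma~\ref{lem:fa}(iii) gives invertibility for all $p$ in the interval.

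Lemma~\ref{lem:fa}(ii), with $\sigma_*=0$, now gives \eqref{eq:goal} and its analogue for $L_\sigma^*$ for $|\sigma|\leq\sigma_0$. By Lemma~\ref{lem:fa}(i), $L_\sigma:\cD\to\cY$ is then invertible and \eqref{eq:goal} holds on $\cD$. This proves the invertibility statement and \eqref{eq:main}. One $\sigma_0$ serves for all $\alpha$, because the norms for different $\alpha$ are uniformly equivalent when $|\sigma|$ is bounded below.

It remains to identify the inverse. For $f\in C_c^\infty(X^\circ)$ let
$$
u_\sigma=\hat P(\sigma)^{-1}e^{-i\sigma/x}f,\qquad U_\sigma=e^{i\sigma/x}u_\sigma.
$$
Let $\im\sigma>0$. Then $e^{i\sigma/x}$ vanishes to infinite order at $Y$, and $P(\sigma)U_\sigma=f$, so $U_\sigma\in H_g^2$ by elliptic regularity. The map $P(\sigma):H^2_g\to L^2_g$ is a compact perturbation of the invertible map $\Delta_g-\sigma^2$, and we have just seen that its range is dense. So it is invertible, and $U_\sigma=P(\sigma)^{-1}f$. For $\im\sigma<0$, apply this argument to the adjoint and transpose.

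Finally, let $\sigma_i\to\sigma\neq0$ in the closed half disc. Then $u_{\sigma_i}$ is bounded in $\Hres^{s,r,l}$. Every weak limit solves the equation for $u_\sigma$, and so equals it. Hence $U_{\sigma_i}\to U_\sigma$ as distributions.
\end{proof}

We now prove Proposition~\ref{prop:cone}, starting with uniqueness.

\begin{lemma}\label{lem:unique}
Under (A), $N_\sigma$ is injective on $\cX$ for $\sigma\in\Sigma_\pm$.
\end{lemma}

\begin{proof}
If $v\in\cX$ and $N_\sigma v=0$, then $v=Ev$, so $wv\in H^{k,m'}$ for every $m'$. Taking $m'=0$, and then $m'$ large with Sobolev embedding, we get
\begin{equation}\label{eq:null}
wv\in H^k,\qquad|wv|\leq Ch^{-C}.
\end{equation}
These properties pass to the component of $v$ along an eigenfunction of $\Delta_Y$, with eigenvalue $\eta$ say. We again call this component $v$, and show that it vanishes. With
$$
z=-2i\sigma e^t,\qquad\nu=\sqrt{\eta+\mu},\qquad\kappa_\pm=\nu+\tfrac12\pm\tfrac{i\gamma}2,
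$$
it solves $(\pa_t^2-\nu^2)v=z(\pa_t+\frac{1+i\gamma}2)v$. This is Kummer's equation for $z^{-\nu}v$, with parameters $\kappa_+$ and $1+2\nu$.

The exponents at $z=0$ are $\pm\nu$. We have $\re\nu\geq\re\sqrt\mu>|p|$, since $2(\re\nu)^2=|\eta+\mu|+\eta+\re\mu$ increases with $\eta$. By \eqref{eq:null}, $v=O(e^{-pt})$ as $t\to-\infty$, so $v=cz^\nu{}_1F_1(\kappa_+;1+2\nu;z)$. The connection formula and large $z$ expansion of Kummer's functions \cite[13.2.41, 13.7.3]{DLMF} state that, for $t\geq0$,
$$
v=c\Big(\frac{v_+}{\Gamma(\kappa_-)}+\frac{v_-}{\Gamma(\kappa_+)}\Big),\qquad
v_+=e^{-(1+i\gamma)t/2}f_+,\quad v_-=e^ze^{-(1-i\gamma)t/2}f_-,
$$
where $f_\pm$ are bounded with all $t$-derivatives and have non-zero limits at $+\infty$.

As $j\to\infty$,
$$
\|\chi_jwv_+\|_{H^k}\asymp e^{j(q+\im\gamma/2)},\qquad
\|\chi_jwv_-\|_{H^k}\asymp e^{j(k+q-\im\gamma/2)}\quad\text{if }\sigma\in\RR,
$$
where the first relation holds for all $\sigma\in\Sigma_\pm$. Indeed, for real $\sigma$ the factor $e^z$ oscillates with frequency comparable to $e^j$. The upper bounds follow for integer $k$ by differentiation or integration by parts, and for real $k$ by interpolation. The lower bounds then follow from $\|\cdot\|_{L^2}^2\leq\|\cdot\|_{H^k}\|\cdot\|_{H^{-k}}$. For non-real $\sigma$, the factor $|e^z|=\exp(2e^t\im\sigma)$ grows faster than any exponential in case $(+)$, and decays faster than any exponential in case $(-)$.

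Thus by \eqref{eq:adm}, in case $(\pm)$ the function $v_\pm$ satisfies \eqref{eq:null} near $+\infty$, while $v_\mp$ does not. Hence $c/\Gamma(\kappa_\pm)=0$, and (A) gives $c=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
For $\sigma=0$, the operator $e^{pt}N_0e^{-pt}$ has symbol $(\xi+ip)^2+\eta+\mu$. A zero with $\xi\in\RR$ and $\eta\geq0$ would force $|p|=\re\sqrt{\eta+\mu}\geq\re\sqrt\mu$. So the modulus of the symbol is comparable to $1+\xi^2+\eta$, and Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\|e^{pt}v\|_{H^s}\leq C\|e^{pt}N_0v\|_{H^{s-2}}.
\end{equation}

Now let $\sigma\neq0$. Both $N_\sigma$ and $h$ depend on $(\sigma,t)$ only through $\sigma e^t$. An integer translation in $t$ multiplies both sides of the estimate by the same constant, so we may assume $\sigma\in\Sigma_\pm$.

Take $T$ large. For $v$ supported in $t<-T$, the norms of $\cX$ and $\cY$ are equivalent to those in \eqref{eq:planch}, and $N_\sigma-N_0\in e^{-T}\cB^1$ there. So the estimate holds for such $v$. For $v$ supported in $t>T$ it is Proposition~\ref{prop:far}. On $|t|\leq T+2$ we use the interior elliptic estimate. A partition of unity in $t$ has compactly supported first order commutators with $N_\sigma$, so we obtain \eqref{eq:semi} for $N_\sigma$ on $\Sigma_\pm$. So far only \eqref{eq:adm} has been used.

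For each $\sigma\in\Sigma_\pm$, the operator $N_\sigma$ is injective, by Lemma~\ref{lem:unique} under (A) and by Lemma~\ref{lem:var} below under (B). Lemma~\ref{lem:fa}(ii) and the compactness of $\Sigma_\pm$ remove the error term.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and of Theorem~\ref{thm:gen} under (A).

\section{Angle dependent Coulomb terms}\label{sec:var}
Two points remain for Theorem~\ref{thm:gen} under (B): the inequality \eqref{eq:gamma} for non-constant $\gamma$, and injectivity of the model.

If $k$ is an even integer, then $\Lambda_M^k\gamma\Lambda_M^{-k}-\gamma$ has norm $O(1/M)$ on $L^2$. For $k\geq0$ this follows from the Leibniz rule, as $[\Lambda_M^2,\gamma]=[\Delta_Y,\gamma]$ has order one. For $k<0$ it follows by taking adjoints. So multiplication by $\gamma$ is bounded, uniformly in $M$, for the norm $\|\Lambda_M^k\cdot\|$, and
$$
\pm\im\la\Lambda_M^{2k}\gamma V,V\ra\leq c_M\|\Lambda_M^kV\|^2,\qquad c_M=\max_Y(\pm\im\gamma)+C/M.
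$$
By differentiation in $\theta$, this inequality is equivalent to the bound $e^{c_M\theta}$ for the norm of multiplication by $e^{\mp i\theta\gamma}$, $\theta\geq0$. Both statements therefore extend to real $k$ by interpolation. Together with $|\xi|/\lambda^2\leq1/M$ they give \eqref{eq:gamma}.

\begin{lemma}\label{lem:var}
Under (B), $N_\sigma:\cD\to\cY$ is invertible for $\sigma\in\Sigma_\pm$.
\end{lemma}

\begin{proof}
Whenever \eqref{eq:adm} holds, $N_\sigma$ and $N_\sigma^*$ satisfy \eqref{eq:semi}, so $N_\sigma$ is Fredholm. Changing $\mu$ and $\gamma$ changes $N_\sigma$ by a bounded map $\cX\to\cY$, whose norm is small if the change is small. In particular $\cD$ is unchanged. Join $\gamma$ linearly to a constant $\gamma(y_0)+c$, with $c\in\RR$ chosen so that (A) holds. This preserves \eqref{eq:adm}, so the index is zero by Lemma~\ref{lem:unique}, applied to $N_\sigma$ and $N_\sigma^*$.

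By duality it now suffices to prove injectivity in case $(+)$. Given two choices of $(k,m,p,q)$ satisfying \eqref{eq:adm}, the choice $(\max k,\max m,\min p,\max q)$ satisfies it too and gives smaller spaces. By Lemma~\ref{lem:fa}(iii), injectivity is thus independent of the choice. We take $k$ large, $m=p=0$ and $q=-1/4$. It is enough to treat real $(\mu,\gamma)$, since injectivity gives the estimate of Proposition~\ref{prop:cone}, and that estimate is stable under small changes of $(\mu,\gamma)$.

Let $v\in\cX$ and $N_\sigma v=0$. Then $v\in H^2(Z)$, and $v$ is $O(e^{-t/4})$ with two derivatives as $t\to+\infty$. The function $V=e^{t/2}v$ solves
\begin{equation}\label{eq:transport}
(2D_t+\gamma)V=-\sigma^{-1}e^{-t/2}N_0v.
\end{equation}
Integrating in $t$ gives $e^{i\gamma t/2}V=V_\infty(y)+O(e^{-3t/4})$. Pairing \eqref{eq:transport} with $V$ and taking imaginary parts, we find
$$
\|V_\infty\|^2_{L^2(Y)}=\im(\sigma^{-1})\la N_0v,v\ra.
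$$
Since $N_0\geq\mu>0$, this gives $v=0$ if $\im\sigma>0$.

If $\sigma$ is real it gives $V_\infty=0$, so $V$ and $D_tV$ are in $L^2$. We then use the classical virial argument, cf.\ \cite{Weidmann}, and pair \eqref{eq:transport} with $D_tV=e^{t/2}(D_t-\frac i2)v$. The left side is real, and the right side has imaginary part $-\frac1{2\sigma}\la N_0v,v\ra$. So again $v=0$.
\end{proof}

\end{document}
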